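\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\title[A short proof of relative spannedness]{A short proof of
relative spannedness for log canonical pairs and quasi-log schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{step}{Step}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof of Fujino's relative spannedness theorem for log
canonical pairs. An irreducible component of the base locus in a fiber
is turned into a log canonical center, and its Hilbert polynomial gives
a contradiction. The proof needs neither $\Delta$-genera nor quasi-log
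schemes, and it involves only the local dimension of the fiber. The same
argument proves the quasi-log version of the theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

This paper gives a direct proof of the theorem below. We write
$\dim_xF$ for the largest dimension of an irreducible component of $F$
passing through $x$.

\begin{thm}[{Relative spannedness, see
\cite[Theorem 1.1]{fujino-span}}]\label{thm1.1}
Let $f\colon X\to Y$ be a projective surjective morphism of varieties,
where $(X,\Delta)$ is log canonical and $-(K_X+\Delta)$ is $f$-ample.
Suppose that
$$
K_X+\Delta+rL\equiv_Y0
$$
for a Cartier divisor $L$ and a real number $r>0$. Then every fiber $F$
of $f$ has the following properties.
\begin{itemize}
\item[(i)] If $F'$ is an irreducible component of $F$ with
$\dim F'>0$, then $\dim F'\geq r-1$.
\item[(ii)] The map $f^*f_*\mathcal O_X(L)\to\mathcal O_X(L)$ is
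surjective at each $x\in F$ with $\dim_xF<r+1$. In particular, it is
surjective along the whole of $F$ if $\dim F<r+1$.
\end{itemize}
\end{thm}

For log terminal varieties, the theorem is due to Andreatta and
Wi\'sniewski \cite{andreatta-w}. They combined Koll\'ar's method
\cite{kollar-effective} with an induction on a log terminal member of
$|L|$. Andreatta and Mella \cite{andreatta-m} treated the log terminal
case again by means of minimal log canonical centers. The log canonical
case, under the assumption $\dim F<r+1$ in (ii), is due to Fujino
\cite{fujino-span}. He first proves a freeness theorem for projective
quasi-log schemes, using Fujita's $\Delta$-genera and induction on the
dimension. He then uses jumping numbers to exhaust $F$ by a chain of
quasi-log schemes, and propagates freeness along the chain by a second
induction.

We replace all of this by one observation. If $Z$ is an irreducible
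component of $F\cap\Bs|L|$, then $Z$ \emph{itself} becomes a log
canonical center after we add to $\Delta$ a divisor numerically
equivalent over $Y$ to $cL$, where $c\leq\dim F-\dim Z$. The Hilbert
polynomial argument of Andreatta and Wi\'sniewski, applied once on $Z$,
then produces a section of $L$ that does not vanish on $Z$. This is
absurd.

Two standard results on log canonical pairs are quoted: the vanishing
theorem of Ambro and Fujino on a smooth variety, and the fact that an
intersection of log canonical centers is a union of log canonical
centers. Both belong to the foundations of the theory of quasi-log
schemes on which \cite{fujino-span} rests. No result of
\cite{fujino-span} is used.

The individual techniques are not new. Cutting down log canonical
centers by successive thresholds is familiar from work on Fujita's
freeness conjecture (see \cite{angehrn-siu} and \cite{kawamata}), and
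\cite{andreatta-m} applies it to the log terminal case of our problem.
Lemma \ref{lem3.2} is the computation in the proof of
\cite[Theorem 3.1]{andreatta-w}; see also \cite[Lemma 2.1]{mella}. Our
proof of (i) is essentially the one in \cite{andreatta-w} and
\cite{fujino-span}. The simplification lies in the proof of (ii).

The argument also gives the following more general statement.

\begin{thm}[Relative spannedness for quasi-log schemes]\label{thm1.2}
Let $[X,\omega]$ be a quasi-log scheme with non-qlc locus $X_{-\infty}$,
and let $F$ be a fiber of a projective morphism of schemes
$f\colon X\to Y$. Suppose that $\omega+r\mathcal L\equiv_Y0$ for an
$f$-ample line bundle $\mathcal L$ and a real number $r$.
\begin{itemize}
\item[(i)] If $F'\not\subset X_{-\infty}$ is an irreducible component of
$F$ with $\dim F'>0$, then $\dim F'\geq r-1$.
\item[(ii)] The map $f^*f_*\mathcal L\to\mathcal L$ is surjective at
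each $x\in F\setminus X_{-\infty}$ with $\dim_xF<r+1$.
\end{itemize}
\end{thm}

The case $X_{-\infty}=\emptyset$ contains
\cite[Theorem 1.7]{fujino-span}. The case where $Y$ is a point implies
\cite[Theorem 1.6]{fujino-span} (see Remark \ref{rem5.5}).

\medskip

The paper is arranged as follows. Section \ref{sec2} states the two
quoted results. Section \ref{sec3} contains two lemmas, from which
Theorem \ref{thm1.1} is deduced in Section \ref{sec4}. Quasi-log schemes
enter only in Section \ref{sec5}, where we prove Theorem \ref{thm1.2}.

\medskip

All schemes are separated and of finite type over $\mathbb C$, and
varieties are integral. Fibers are taken over closed points. Nothing is
lost by this, since $\dim_xf^{-1}(f(x))$ is upper semicontinuous in $x$
and relative base loci are closed. We use freely that relative ampleness
for a projective morphism is a numerical property.

\section{Preliminaries}\label{sec2}

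\subsection{Log canonical centers}

A \emph{pair} $(X,\Gamma)$ is a normal variety $X$ with an effective
$\mathbb R$-divisor $\Gamma$ for which $K_X+\Gamma$ is
$\mathbb R$-Cartier. A closed subvariety $Z$ is a \emph{log canonical
center} if $(X,\Gamma)$ is log canonical at the generic point of $Z$ and
$Z$ is the center of a prime divisor $E$ over $X$ with discrepancy
$a(E,X,\Gamma)=-1$. There are finitely many log canonical centers. A
\emph{stratum} of $(X,\Gamma)$ is a log canonical center or $X$ itself.
The ideal sheaf of a closed subscheme $Z$ is denoted by $\mathcal I_Z$.
Irreducible components always carry the reduced structure.

\begin{thm}[{see \cite{ambro} and
\cite[Theorem 9.1]{fujino-fund}}]\label{thm2.1}
On a log canonical pair, the intersection of any two log canonical
centers is a union of log canonical centers.
\end{thm}

\subsection{A vanishing theorem}

For an $\mathbb R$-divisor $\Theta$, let $\Theta^{=1}$ be the sum of the
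components with coefficient one. We set
$$
\{\Theta\}=\Theta-\lfloor\Theta\rfloor
\quad\text{and}\quad
A(\Theta)=\Theta^{=1}-\lfloor\Theta\rfloor .
$$
Thus $A(\Theta)\geq0$ exactly when all coefficients of $\Theta$ are at
most one.

\begin{thm}[{see \cite{ambro} and
\cite[Theorem 6.3 (ii)]{fujino-fund}}]\label{thm2.2}
Let $\mu\colon V\to X$ and $f\colon X\to Y$ be projective morphisms of
varieties with $V$ smooth. Let $B$ be an $\mathbb R$-divisor on $V$ with
simple normal crossing support and coefficients in $[0,1]$. If $N$ is a
Cartier divisor on $V$ and $N-(K_V+B)$ is $\mathbb R$-linearly
equivalent to the pull-back of an $f$-ample $\mathbb R$-Cartier divisor,
then $R^if_*(\mu_*\mathcal O_V(N))=0$ for all $i>0$.
\end{thm}

We need it in the following well-known form.

\begin{cor}\label{cor2.3}
Let $Z$ be a stratum of a pair $(X,\Gamma)$ and let $f\colon X\to Y$ be
a projective morphism to an affine variety. There is a coherent ideal
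sheaf $\mathcal J\not\subset\mathcal I_Z$ such that
$$
H^i(X,\mathcal J\otimes\mathcal O_X(D))
=H^i(X,(\mathcal J\cap\mathcal I_Z)\otimes\mathcal O_X(D))=0
$$
for all $i>0$ and all Cartier divisors $D$ such that $D-(K_X+\Gamma)$ is
$f$-ample.
\end{cor}

\begin{proof}
Take a log resolution $\mu\colon V\to X$, write
$K_V+\Theta=\mu^*(K_X+\Gamma)$, and let
$\mathcal J=\mu_*\mathcal O_V(A(\Theta))$ be the non-lc ideal sheaf. It
is contained in $\mathcal O_X$ because the positive part of $A(\Theta)$
is exceptional. It equals $\mathcal O_X$ where $(X,\Gamma)$ is log
canonical, so $\mathcal J\not\subset\mathcal I_Z$. The first vanishing
follows from Theorem \ref{thm2.2}, since
$$
A(\Theta)+\mu^*D-(K_V+\{\Theta\}+\Theta^{=1})=\mu^*(D-K_X-\Gamma).
$$
The second is trivial if $Z=X$. Otherwise we choose $\mu$ so that
$Z=\mu(E)$ for a component $E$ of $\Theta^{=1}$. As $E$ does not appear
in $A(\Theta)$, we have
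$\mathcal J\cap\mathcal I_Z=\mu_*\mathcal O_V(A(\Theta)-E)$. Now apply
Theorem \ref{thm2.2} with $B=\{\Theta\}+\Theta^{=1}-E$.
\end{proof}

\section{Two lemmas}\label{sec3}

The first lemma makes a log canonical center out of set-theoretic
equations, using each equation with weight at most one. The divisors
need not be general, and they need not intersect properly.

\begin{lem}\label{lem3.1}
Let $(X,\Delta)$ be log canonical, let $D_1,\ldots,D_m$ be effective
Cartier divisors on $X$, and let $Z$ be an irreducible component of
$D_1\cap\cdots\cap D_m$. Then $Z$ is a stratum of
$(X,\Delta+\sum c_iD_i)$ for some $c_1,\ldots,c_m\in[0,1]$.
\end{lem}

\begin{proof}
If $m=0$, then $Z=X$. Assume that $m\geq1$, and let $\eta$ be the
generic point of $Z$. Starting from $\Gamma_0=\Delta$, define
$\Gamma_i=\Gamma_{i-1}+c_iD_i$, where
$$
c_i=\max\{t\geq0\mid
\text{$(X,\Gamma_{i-1}+tD_i)$ is log canonical at $\eta$}\}.
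$$
We have $c_i\leq1$, because $\Gamma_{i-1}\geq0$ and some component of
$D_i$ contains $\eta$. The threshold $c_i$, even if it is zero, is
computed by a prime divisor $E_i$ on a log resolution. This means that
$a(E_i,X,\Gamma_i)=-1$ and that the center $W_i$ of $E_i$ satisfies
$Z\subset W_i\subset D_i$.

Since $\Gamma_m\geq\Gamma_i$ and $(X,\Gamma_m)$ is log canonical at
$\eta\in W_i$, we still have $a(E_i,X,\Gamma_m)=-1$. So every $W_i$ is a
log canonical center of $(X,\Gamma_m)$. The inclusions
$Z\subset\bigcap W_i\subset\bigcap D_i$ show that $Z$ is an irreducible
component of $\bigcap W_i$. We conclude by Theorem \ref{thm2.1}, applied
to a neighborhood of $\eta$ on which $(X,\Gamma_m)$ is log canonical.
\end{proof}

The second lemma counts the roots of a Hilbert polynomial.

\begin{lem}\label{lem3.2}
Let $\mathcal L$ be a line bundle on a scheme $X$, and let $Z\subset X$
be a projective subvariety of dimension $z$ on which $\mathcal L$ is
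ample. Let $\mathcal J\not\subset\mathcal I_Z$ be a coherent ideal sheaf
and let $s$ be a real number such that
$$
H^i(X,\mathcal J\otimes\mathcal L^{\otimes t})
=H^i(X,(\mathcal J\cap\mathcal I_Z)\otimes\mathcal L^{\otimes t})=0
$$
for all $i>0$ and all integers $t>-s$.
\begin{itemize}
\item[(i)] If $z>0$, then $z\geq s-1$.
\item[(ii)] If $z<s+1$, then some section of $\mathcal L$ on $X$ is not
identically zero on $Z$.
\end{itemize}
\end{lem}

\begin{proof}
The quotient $\mathcal G=\mathcal J/(\mathcal J\cap\mathcal I_Z)$ is a
nonzero ideal sheaf on $Z$. Hence
$$
p(t)=\chi(Z,\mathcal G\otimes\mathcal L^{\otimes t})
$$
is a polynomial of degree $z$ with positive leading coefficient. Let
$t>-s$ be an integer. By the long exact sequence,
$p(t)=h^0(Z,\mathcal G\otimes\mathcal L^{\otimes t})$, and every section
of $\mathcal G\otimes\mathcal L^{\otimes t}$ lifts to
$H^0(X,\mathcal J\otimes\mathcal L^{\otimes t})$. If $z>0$, then
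negative powers of $\mathcal L|_Z$ have no nonzero sections, and so
\begin{equation}\label{eq3.1}
p(t)=0\quad\text{for every integer $t$ with $-s<t<0$.}
\end{equation}
If $s>z+1$, this gives $z+1$ roots of $p$, which is impossible. This
proves (i).

In (ii) we have $1>-s$, so it suffices to show that $p(1)>0$. This is
clear for $z=0$. For $z>0$, the inequality $s>z-1$ and \eqref{eq3.1}
give
$$
p(t)=(at+b)\prod_{j=1}^{z-1}(t+j)\quad\text{with } a>0.
$$
Since $s>0$, we have $p(0)=h^0(Z,\mathcal G)\geq0$. Thus $b\geq0$, and
$p(1)>0$.
\end{proof}

\section{Proof of Theorem \ref{thm1.1}}\label{sec4}

The equations of $F$ come from $Y$, so they cost nothing in Lemma
\ref{lem3.1}. A member of $|L|$ lowers $r$ by at most one, and we can
choose it so that it lowers the dimension by one. The inequality
$\dim<r+1$ therefore survives until we reach the base locus.

\begin{proof}[Proof of Theorem \ref{thm1.1}]
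The divisor $L$ is $f$-ample because $rL\equiv_Y-(K_X+\Delta)$. We may
take $Y$ to be affine. Then $f^*f_*\mathcal O_X(L)\to\mathcal O_X(L)$
fails to be surjective exactly on the common zero set $\Bs|L|$ of
$H^0(X,\mathcal O_X(L))$. Pulling back nonzero generators of the maximal
ideal of $f(F)$, we obtain effective principal divisors $H_1,\ldots,H_k$
with $F=H_1\cap\cdots\cap H_k$. Here $k=0$ if $Y$ is a point.

\setcounter{step}{0}
\begin{step}\label{step4.1}
Let $D_1,\ldots,D_e\in|L|$, where $e\geq0$, and let $Z$ be an
irreducible component of $F\cap D_1\cap\cdots\cap D_e$. We claim:
\begin{itemize}
\item[(a)] if $\dim Z>0$, then $\dim Z+e\geq r-1$;
\item[(b)] if $\dim Z+e<r+1$, then $Z\not\subset\Bs|L|$.
\end{itemize}
Indeed, by Lemma \ref{lem3.1}, $Z$ is a stratum of $(X,\Gamma)$, where
$$
\Gamma=\Delta+\sum_{i=1}^ka_iH_i+\sum_{j=1}^ec_jD_j
\quad\text{with } a_i,c_j\in[0,1].
$$
The divisor $tL-(K_X+\Gamma)\equiv_Y(t+r-\sum c_j)L$ is $f$-ample for
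$t>-(r-e)$. By Corollary \ref{cor2.3}, we can apply Lemma \ref{lem3.2}
with $s=r-e$. This gives (a) and (b). Assertion (i) of the theorem is
(a) with $e=0$.
\end{step}

\begin{step}\label{step4.2}
To prove (ii), suppose that $x\in F\cap\Bs|L|$ and $\dim_xF<r+1$. Let
$Z$ be an irreducible component of $F\cap\Bs|L|$ containing $x$. We
choose $D_1,D_2,\ldots\in|L|$ as follows, writing
$F_j=F\cap D_1\cap\cdots\cap D_j$ and $F_0=F$. Note that $Z\subset F_j$
for any such choice.

If $Z$ is an irreducible component of $F_j$, we stop. Otherwise every
irreducible component of $F_j$ containing $Z$ is strictly larger than
$Z$, so it does not lie in $\Bs|L|$. A complex vector space is not a
finite union of proper subspaces. Hence some $D_{j+1}\in|L|$ contains
none of these components.

The largest dimension of a component of $F_j$ containing $Z$ is at most
$\dim_xF$ for $j=0$, and it drops at each step. So we stop at some $j=e$
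with
$$
\dim Z+e\leq\dim_xF<r+1.
$$
By (b), $Z\not\subset\Bs|L|$, contrary to the choice of $Z$.
\end{step}
This completes the proof of Theorem \ref{thm1.1}.
\end{proof}

\section{Generalizations for quasi-log schemes}\label{sec5}

Lemma \ref{lem3.2} and Step \ref{step4.2} above are valid on arbitrary
schemes. For Theorem \ref{thm1.2}, we therefore need only the quasi-log
versions of Corollary \ref{cor2.3} and Lemma \ref{lem3.1}.

\begin{defn}[{see \cite[Definitions 6.2.1 and
6.2.2]{fujino-foundations}}]\label{def5.1}
Let $V$ be a reduced divisor and $B_M$ an $\mathbb R$-divisor on a
smooth variety $M$. Assume that they share no component and that
$V+\Supp B_M$ has simple normal crossings. With $B=B_M|_V$, one calls
$(V,B)$ a \emph{globally embedded simple normal crossing pair}. Its
\emph{strata} are those irreducible components of intersections of
components of $V+B_M^{=1}$ that lie in $V$.

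A \emph{quasi-log scheme} $[X,\omega]$ consists of a scheme $X$, an
$\mathbb R$-line bundle $\omega$, a closed subscheme
$X_{-\infty}\subsetneq X$, and a proper morphism $g\colon(V,B)\to X$
from such a pair. One requires that $K_V+B\sim_{\mathbb R}g^*\omega$ and
that pulling back functions gives an isomorphism
\begin{equation}\label{eq5.1}
\mathcal I_{X_{-\infty}}\overset{\sim}{\longrightarrow}
g_*\mathcal O_V(A(B)).
\end{equation}
A \emph{qlc stratum} is the image of a stratum of $(V,B)$, provided that
this image is not contained in $X_{-\infty}$. If
$X_{-\infty}=\emptyset$, then $[X,\omega]$ is \emph{quasi-log
canonical}.
\end{defn}

Apply \eqref{eq5.1} to the function $1$. It shows that, over
$X\setminus X_{-\infty}$, the morphism $g$ is surjective and the
coefficients of $B$ are at most one. The following foundational results
take the place of Theorems \ref{thm2.1} and \ref{thm2.2}.

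\begin{thm}[{see \cite{ambro} and \cite[Theorems 6.3.5 and
6.3.11]{fujino-foundations}}]\label{thm5.2}
Let $[X,\omega]$ be a quasi-log scheme and let $Z$ be a qlc stratum.
\begin{itemize}
\item[(i)] The set $X'=X_{-\infty}\cup Z$ has a natural structure of a
closed subscheme for which $[X',\omega|_{X'}]$ is a quasi-log scheme and
$X'_{-\infty}=X_{-\infty}$ as schemes.
\item[(ii)] Let $f\colon X\to Y$ be projective and let $\mathcal M$ be a
line bundle such that $\mathcal M-\omega$ is $f$-ample. Then
$R^if_*(\mathcal I_{X_{-\infty}}\otimes\mathcal M)
=R^if_*(\mathcal I_{X'}\otimes\mathcal M)=0$ for all $i>0$.
\item[(iii)] If $X_{-\infty}=\emptyset$, then any two qlc strata
intersect in a union of qlc strata.
\end{itemize}
\end{thm}

\begin{rem}\label{rem5.3}
We have $\mathcal I_{X'}=\mathcal I_{X_{-\infty}}\cap\mathcal I_Z$. The
inclusion $\subset$ is clear. Conversely, a local section of the
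right-hand side restricts on $X'$ to a nilpotent section of
$\mathcal I_{X'_{-\infty}}$. Its pull-back to any reduced scheme
vanishes, so it is zero by \eqref{eq5.1} for $X'$. Thus Theorem
\ref{thm5.2} (ii) is the exact analogue of Corollary \ref{cor2.3}, with
$\mathcal J=\mathcal I_{X_{-\infty}}$.
\end{rem}

To imitate Lemma \ref{lem3.1}, we must be able to take a threshold at a
point. The next lemma is a pointwise variant of
\cite[Lemma 3.2 and Proposition 3.4]{fujino-span}, and we prove it in
full. The argument for $c\leq1$ is the one used there and in
\cite[Lemma 2.13]{fujino-liu}.

\begin{lem}\label{lem5.4}
Let $[X,\omega]$ be a quasi-log scheme, let $D$ be the zero set of a
section $\sigma$ of a line bundle $\mathcal M$, and let
$\eta\in D\setminus X_{-\infty}$ be a point, not necessarily closed. For
some $c\in[0,1]$, there is a quasi-log structure
$[X,\omega+c\mathcal M]$ such that
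\begin{itemize}
\item[(1)] $\eta$ is not in its non-qlc locus;
\item[(2)] every qlc stratum of $[X,\omega]$ through $\eta$ is one of
its qlc strata;
\item[(3)] it has a qlc stratum $W$ with $\eta\in W\subset D$.
\end{itemize}
\end{lem}

\begin{proof}
If $D$ contains a qlc stratum through $\eta$, we take $c=0$. Assume that
it does not. We use the notation of Definition \ref{def5.1}.

\setcounter{step}{0}
\begin{step}\label{step5.1}
We first resolve $\sigma$. Let $V_1$ be the union of the components of
$V$ that are not mapped into $D$. By assumption, $\eta\in g(V_1)$. The
section $g^*\sigma$ defines an effective Cartier divisor $G$ on $V_1$.
Regard $G$ as a closed subscheme of $M$. By principalization
\cite[Theorem 3.35]{kollar-resolution}, there is a projective birational
morphism $\pi\colon M'\to M$ from a smooth variety, which is an
isomorphism outside $G$, such that the scheme $\pi^{-1}(G)$ is a divisor
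and $\pi^{-1}(V\cup\Supp B_M)$ is a simple normal crossing divisor. Let
$V'$ be the strict transform of $V_1$. Set $h=g\circ\pi|_{V'}$ and
\begin{gather*}
K_{M'}+V'+B_{M'}=\pi^*(K_M+V+B_M),\\
G'=\pi^{-1}(G)|_{V'},\qquad B_t=B_{M'}|_{V'}+tG'.
\end{gather*}
Then $G'$ is the divisor of $h^*\sigma$, and $(V',B_t)$ is a globally
embedded simple normal crossing pair with
$K_{V'}+B_t\sim_{\mathbb R}h^*(\omega+t\mathcal M)$. Over
$X\setminus D$ it coincides with $(V,B)$.

For a component $S$ of $V_1$ with strict transform $S'$, put
$\Theta_S=(V-S+B_M)|_S$. Adjunction gives
\begin{equation}\label{eq5.2}
K_{S'}+(V'-S'+B_{M'})|_{S'}=(\pi|_{S'})^*(K_S+\Theta_S).
\end{equation}
\end{step}

\begin{step}\label{step5.2}
Let $t>0$. We show that pulling back functions identifies an ideal
sheaf $\mathcal J_t\subset\mathcal I_{X_{-\infty}}$ with
$h_*\mathcal O_{V'}(A(B_t))$.

Let $u$ be a local section of the latter sheaf. It gives a rational
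function $u_S$ on each component $S$ of $V_1$. On the other components
of $V$ we put $u_S=0$. By \eqref{eq5.1}, it suffices to show that the
$u_S$ form a section of $\mathcal O_V(A(B))$. Since $V$ has simple
normal crossings, this means that their orders along prime divisors are
as prescribed by $A(B)$, and that they agree at the generic points of
the double locus of $V$. Both conditions hold over $X\setminus D$.

So let $P$ be a prime divisor on a component $S$ of $V_1$ with
$g(P)\subset D$, and let $b$ be its coefficient in $\Theta_S$. The
strict transform of $P$ on $S'$ is a component of $G'$, and hence is not
in the double locus of $V'$. By \eqref{eq5.2}, its coefficient in $B_0$
is $b$. Its coefficient in $B_t$ is therefore some $b'>b$. We have
$\ord_Pu_S\geq\lfloor b'\rfloor$ if $b'\neq1$, and $\ord_Pu_S\geq0$ if
$b'=1$. In both cases,
$$
\ord_Pu_S\geq\lfloor b\rfloor .
$$
If $P$ is not in the double locus of $V$, this implies the required
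bound. If it is, then $b=1$ and $u_S$ vanishes along $P$. The function
on the other component through $P$ vanishes along $P$ too, either for
the same reason or because it is zero. So the two functions agree.
\end{step}

\begin{step}\label{step5.3}
Let $c$ be the supremum of all $t\geq0$ such that the coefficients of
$B_t$ are at most one over a neighborhood of $\eta$. We show that
$0<c\leq1$.

Let $Q$ be a component of $B_0$ or $G'$ with $\eta\in h(Q)$. The
coefficients of each $\Theta_S$ are at most one over
$X\setminus X_{-\infty}$. By \eqref{eq5.2}, the coefficient of $Q$ in
$B_0$ is at most one, and equality forces $\pi(Q)$ to be a stratum of
$(V,B)$. In that case $h(Q)$ is a qlc stratum through $\eta$, so
$Q\not\subset G'$ by our assumption. Hence $c>0$.

Suppose that $c>1$, and take $0<t<c-1$. Over a neighborhood of $\eta$,
the coefficients of $B_t+G'$ are at most one, and those along $G'$ are
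less than one. Thus $A(B_t)\geq G'$ there. Trivialize $\mathcal M$ near
$\eta$. By Step \ref{step5.2}, $1/h^*\sigma=h^*a$ for some
$a\in\mathcal O_{X,\eta}$. This is impossible, because $a\sigma$
vanishes at $\eta\in h(V')$. Hence $c\leq1$.
\end{step}

Since $A(B_c)\geq0$ over a neighborhood of $\eta\in h(V')$, the ideal
$\mathcal J_c$ is trivial at $\eta$. So $h\colon(V',B_c)\to X$ and
$\mathcal J_c$ define a quasi-log structure $[X,\omega+c\mathcal M]$
satisfying (1). No qlc stratum of $[X,\omega]$ through $\eta$ lies in
$D$, and nothing has changed outside $D$. This gives (2). By the choice
of $c$, some component $Q$ of $G'$ with $\eta\in h(Q)$ has coefficient
one in $B_c$. Then $W=h(Q)$ satisfies (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.2}]
We may take $Y$ to be affine. Then $F$ is the common zero set of
$k\geq1$ sections of $\mathcal O_X$, where the zero section is allowed.
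Let $D_1,\ldots,D_e$ be the zero sets of $e\geq0$ sections of
$\mathcal L$. Let $Z\not\subset X_{-\infty}$ be an irreducible component
of $F\cap D_1\cap\cdots\cap D_e$, with generic point $\eta$.

Apply Lemma \ref{lem5.4} at $\eta$ to these $k+e$ sections in turn. We
get a quasi-log structure $[X,\omega+c\mathcal L]$ with $0\leq c\leq e$,
whose non-qlc locus does not contain $\eta$. It has qlc strata
$W_1,\ldots,W_{k+e}$ such that
$$
Z\subset W_1\cap\cdots\cap W_{k+e}\subset F\cap D_1\cap\cdots\cap D_e.
$$
By Theorem \ref{thm5.2} (iii), applied to the complement of the non-qlc
locus, $Z$ is a qlc stratum of $[X,\omega+c\mathcal L]$. Moreover,
$t\mathcal L-(\omega+c\mathcal L)$ is $f$-ample for $t>-(r-e)$. By
Theorem \ref{thm5.2} (ii) and Remark \ref{rem5.3}, Lemma \ref{lem3.2}
applies with $s=r-e$.

Thus (a) and (b) in Step \ref{step4.1} of the proof of Theorem
\ref{thm1.1} hold whenever $Z\not\subset X_{-\infty}$. Taking $e=0$ in
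(a), we get (i). Step \ref{step4.2} of that proof, with zero sets of
sections of $\mathcal L$ in place of members of $|L|$, now gives (ii).
Indeed, the subvariety $Z$ chosen there contains $x$, so it is not
contained in $X_{-\infty}$.
\end{proof}

\begin{rem}\label{rem5.5}
In Theorem \ref{thm1.2}, let $Y$ be a point, and assume that
$r>\dim(X\setminus X_{-\infty})-1$ with
$X\setminus X_{-\infty}\neq\emptyset$. Then
$\Bs|\mathcal L|\subset X_{-\infty}$ by (ii). Since $r>-1$, Theorem
\ref{thm5.2} (ii) shows that every section of
$\mathcal L|_{X_{-\infty}}$ extends to $X$. Hence $\mathcal L$ and
$\mathcal L|_{X_{-\infty}}$ have the same base locus. When the latter is
empty, this is \cite[Theorem 1.6]{fujino-span}.
\end{rem}

\end{document}
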